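\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem{esem}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{Hodge--Deligne polynomials of singular moduli spaces of sheaves on abelian and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be an abelian or projective K3 surface. We determine the Hodge--Deligne polynomial, hence the Euler characteristic, of the moduli space $M_v(S,H)$ of semistable sheaves and of its stable locus, for every Mukai vector $v$ of positive rank and every polarization $H$. This covers all the deformation classes of the singular symplectic varieties of Kaledin, Lehn and Sorger. We do the same for the moduli spaces of $\mu$-stable vector bundles on $S$, and for the singular moduli spaces of Higgs bundles on a curve, in every rank. The main step is an identity which counts the simple objects of a $2$-Calabi--Yau category over a finite field. The explicit formulas are obtained by combining it with $\chi$-independence theorems for the moduli stacks.
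\end{abstract}

\section{Introduction and notations}

Moduli spaces of sheaves on abelian and K3 surfaces are the main supply of compact symplectic varieties, and one would like to know their cohomological invariants in terms of the Mukai vector. For a primitive Mukai vector and a generic polarization the answer is classical: the moduli space is smooth, and its Hodge numbers are read from those of Hilbert schemes of points (see \cite{Y}, \cite{GS}).

If the Mukai vector has positive square and is not primitive, the moduli space is singular. Kaledin, Lehn and Sorger prove in \cite{KLS} that, with the exception of O'Grady's case, it is locally factorial and has no symplectic resolution. Perego and Rapagnetta settle the factoriality in O'Grady's case in \cite{PR1}, by expressing the Hodge structure in degree two in terms of the Mukai vector. In \cite{PR2} they show that one obtains infinitely many deformation classes of singular irreducible symplectic varieties. By contrast, a classification outlined by Engel and Marquand in \cite{EM} asserts that there are no smooth examples with $b_2\geq5$ beyond the known ones.

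Much less is known beyond degree two. The Hodge numbers of O'Grady's ten-dimensional resolution are computed in \cite{dCRS}, and the two singular O'Grady spaces are studied in \cite{BG} by means of their resolutions. Cohomological Donaldson--Thomas theory describes the Borel--Moore homology of the moduli stack and the intersection cohomology of the moduli space (see \cite{DHS}). For the ordinary cohomology of the moduli space we know of no earlier formula valid in arbitrary divisibility, even at the level of Euler characteristics. For quiver representations, Mozgovoy and Reineke \cite{MR} pass from the stack to the stable locus by an argument which depends on the vanishing of $\Ext^2$. On a symplectic surface this vanishing always fails.

The purpose of this paper is to compute the Hodge--Deligne polynomials of all these spaces. Throughout, $S$ is a complex abelian or projective K3 surface, $H$ is a polarization, and $(.,.)$ is the Mukai pairing, with $v^2:=(v,v)$. We denote by $\mathfrak M_v$ the stack of $H$-semistable sheaves with Mukai vector $v$, by $M_v=M_v(S,H)$ its moduli space, and by $M_v^s$ the stable locus. For a complex variety $X$ we let
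$$E(X):=\sum_{i,a,b}(-1)^i\,h^{a,b}\big(H^i_c(X)\big)\,x^ay^b,\qquad q:=xy.$$
The Euler characteristic $\chi(X)$ is the value at $x=y=1$. We put
$$h_v:=\begin{cases}E(S^{[v^2/2+1]})&\text{if $S$ is K3,}\\ E(S\times S^{[v^2/2]})&\text{if $S$ is abelian,}\end{cases}$$
where the Hilbert scheme $S^{[n]}$ is empty for $n<0$. These polynomials are given by the formula of \cite{GS}.

We use formal series in symbols $t^v$ with coefficients in $\mathbb Q(x,y)$. Let $\psi_d$ be the substitution $(x,y,t^v)\mapsto(x^d,y^d,t^{dv})$, and let $\Exp(g):=\exp(\sum_{d\geq1}\psi_d(g)/d)$. For a series $F=\sum_vf_vt^v$ with $f_0=1$ we define
\begin{equation}\label{eq:H}
\mathscr H(F):=\sum_{v_1,v_2,\dots}q^{-\frac12\sum_{i,j}\min(i,j)(v_i,v_j)}\,f_{v_1}f_{v_2}f_{v_3}\cdots\,t^{v_1+2v_2+3v_3+\cdots},
\end{equation}
where almost all the $v_i$ are zero. Each of our results says that a certain family of polynomials $s_v$ satisfies the equation
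\begin{equation}\label{eq:main}
\mathscr H\left(\Exp\Big(\frac{\sum_v s_vt^v}{1-q}\Big)\right)=\Exp\Big(\frac{\sum_v q^{-v^2/2}h_vt^v}{1-q}\Big),
\end{equation}
with $v$ running over a specified set of non-zero vectors. The coefficient of $t^v$ on the left is $q^{-v^2/2}s_v/(1-q)$, plus terms involving only proper summands of $v$. Hence (\ref{eq:main}) is a finite recursion, and it has a unique solution.

The first result concerns generic polarizations, in the sense of \cite{PR2}.

\begin{thm}\label{thm:generic}
Let $w$ be a primitive Mukai vector with $w^2=2k>0$. Let $s_m:=s_{mw}$ be the solution of (\ref{eq:main}), where $v$ runs over the positive multiples of $w$. If $H$ is $mw$-generic, then $E(M^s_{mw})=s_m$, and $E(M_{mw})$ is the coefficient of $t^m$ in $\Exp(\sum_js_jt^j)$.
\end{thm}

The Euler characteristics can be computed directly.

\begin{cor}\label{cor:euler}
In the setting of Theorem \ref{thm:generic}, let $c_m:=\chi(M_{mw}^s)$, $e_m:=h_{mw}(1,1)$ and $U(z):=\prod_{m\geq 1}(1-z^m)^{-mc_m}$. Let $z_i\in t^i\mathbb Q[[t]]$, $i\geq1$, be the unique series such that
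$$z_i=t^i\prod_{j\geq1}U(z_j)^{2k\min(i,j)}.$$
Then the $c_m$ are determined by
$$\prod_{i\geq1}U(z_i)^i=\prod_{m\geq1}(1-t^m)^{-me_m},$$
and $1+\sum_{m\geq 1}\chi(M_{mw})t^m=\prod_{m\geq1}(1-t^m)^{-c_m}$.
\end{cor}

The same equation governs the moduli spaces for non-generic polarizations.

\begin{thm}\label{thm:all}
Let $H$ be any polarization, and let $v$ run over the Mukai vectors of positive rank with a fixed reduced Hilbert polynomial. Then $s_v:=E(M_v^s)$ is the solution of (\ref{eq:main}), and
$$1+\sum_vE(M_v)t^v=\Exp\Big(\sum_vs_vt^v\Big).$$
\end{thm}

Finally, let $N_v\subseteq M_v^s$ be the open subset of $\mu$-stable locally free sheaves, i.e. the moduli space of irreducible instantons. Put $\varpi:=(0,0,-1)$.

\begin{thm}\label{thm:inst}
Let $H$ be any polarization, and let $v$ run over the Mukai vectors of positive rank with a fixed slope, together with the positive multiples of $\varpi$. The solution of (\ref{eq:main}) is given by $s_v=E(N_v)$ in positive rank, $s_\varpi=E(S)$, and $s_{n\varpi}=0$ for $n\geq2$.
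\end{thm}

Section 2 collects the results that we quote. Section 3 contains the new ingredient, Theorem \ref{thm:count}. If $T$ is a semisimple object, Serre duality turns the group $\Ext^2(M,T)$ into the dual of $\Hom(T,M)$, which only depends on the socle of $M$. The count of objects with a semisimple subobject then satisfies a closed recursion, whose solution is the operator $\mathscr H$. It follows that the left hand side of (\ref{eq:main}) is the inverse of the generating series of the moduli stacks (Theorem \ref{thm:stack}). The statements above are proved in section 4, and Higgs bundles are treated in the Appendix.

Two limits of the results should be stated. First, we obtain the alternating sums of the mixed Hodge numbers. We do not obtain the individual Betti numbers of the singular spaces. Second, the explicit right hand side of (\ref{eq:main}) relies on Theorem \ref{thm:chi}, which we quote and which depends on a recent preprint. Section 3 and the Appendix do not use it, and Remark \ref{oss:without} says what the three theorems become without it.

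\section{Recall on Hodge--Deligne polynomials and on moduli of sheaves}

\subsection{Hodge--Deligne polynomials}

The polynomial $E$ is additive on stratifications, multiplicative on products, and invariant under bijective morphisms. For a quotient stack we let $E([R/GL_N]):=E(R)/E(GL_N)$. If $X$ is quasi-projective, then by \cite{C}
\begin{equation}\label{eq:sym}
\sum_{n\geq0}E(\Sym^nX)t^n=\Exp(E(X)t).
\end{equation}
We will also use Euler's identity
\begin{equation}\label{eq:euler}
\sum_{n\geq0}\frac{t^n}{(1-q)\cdots(1-q^n)}=\exp\Big(\sum_{l\geq1}\frac{t^l}{l(1-q^l)}\Big).
\end{equation}
If $\kappa$ is a finite field, we write $\kappa_d$ for its extension of degree $d$.

\begin{lem}\label{lem:katz}
Let $A\subseteq\mathbb C$ be a finitely generated ring, let $X_1,\dots,X_n$ be quasi-projective $A$-schemes, and let $P$ be a polynomial with rational coefficients. Suppose that $P\big(|\kappa|,(|X_i(\kappa_d)|)_{i,d}\big)=0$ for every morphism from $A$ to a finite field $\kappa$. Then $P\big(q,(\psi_dE(X_{i,\mathbb C}))_{i,d}\big)=0$.
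\end{lem}

\proof The number $|X(\kappa_d)|$ is the $d$-th Newton polynomial in the numbers $|\Sym^jX(\kappa)|$. By (\ref{eq:sym}), $\psi_dE(X_{\mathbb C})$ is the same polynomial in the $E(\Sym^jX_{\mathbb C})$. After clearing denominators and separating signs, the hypothesis says that two separated $A$-schemes of finite type have the same number of points over every $\kappa$. By Katz's theorem \cite{K}, their complex fibers have the same polynomial $E$.\endproof

\subsection{Recall on the moduli spaces}

Let $p$ be a reduced Hilbert polynomial of positive degree. We put
$$Z_p:=1+\sum_vq^{-v^2/2}E(\mathfrak M_v)t^v,$$
where $v$ runs over the Mukai vectors with reduced Hilbert polynomial $p$. Such series are graded by the multiplicity of the Hilbert polynomial. By boundedness they have finitely many terms in each degree.

The points of $M_v$ correspond to polystable sheaves. Direct sum therefore gives a bijective morphism to $M_v$ from the disjoint union of the varieties $\prod_u\Sym^{n_u}M_u^s$ with $\sum n_uu=v$. By (\ref{eq:sym}) we get
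\begin{equation}\label{eq:poly}
1+\sum_vE(M_v)t^v=\Exp\Big(\sum_vE(M_v^s)t^v\Big).
\end{equation}

Now let $v=mw$ with $w$ primitive, and let $H$ be $v$-generic. The following facts can be found in \cite{Mu}, \cite{Y}, \cite{KLS} and \cite{PR2}. The Jordan--H\"older factors of a semistable sheaf with vector $v$ have vectors in $\mathbb Nw$. If $w^2>0$, then $M_v^s$ is the smooth locus of $M_v$, and $E(M_w)=h_w$. If $w^2\leq0$ and the rank is positive, there are three cases:
\begin{enumerate}
\item if $w^2=0$, then $E(M_w)=E(S)$, and $M^s_{mw}$ is empty for $m\geq2$;
\item if $S$ is K3 and $w^2=-2$, then $\mathfrak M_{mw}$ has one point, with automorphism group $GL_m$;
\item in the other cases $\mathfrak M_{mw}$ is empty.
\end{enumerate}

\begin{prop}\label{prop:def}
If $w^2=2k>0$ and $H$ is $mw$-generic, then $E(M_{mw})$ and $E(M^s_{mw})$ depend only on $m$, on $k$, and on whether $S$ is abelian or K3.
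\end{prop}

\proof By \cite{PR2}, two such moduli spaces are connected by isomorphisms and by locally trivial projective families over smooth connected bases. In such a family the singular loci form a locally trivial family. The functorial resolution of the total space resolves all the fibers, and the exceptional loci form a locally trivial family as well. Hodge numbers are constant in smooth projective families. By additivity and induction on the dimension, $E$ is then constant on the fibers and on their smooth loci.\endproof

We need two results on the stacks. The first is due to Joyce (see section 6.4 of \cite{J}).

\begin{thm}\label{thm:joyce}
Let $v$ have positive rank, and let $p$ be its reduced Hilbert polynomial with respect to $H$. The coefficient of $t^v$ in $\log Z_p$ does not depend on $H$.
\end{thm}

Up to the factor $q^{-v^2/2}/(q-1)$, this coefficient is the invariant denoted $\bar J^v$ in \cite{J}. The second result is the following.

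\begin{thm}\label{thm:chi}
Suppose that $NS(S)=\mathbb Z\cdot H$ and $H^2=2k$. Then
$$1+\sum_{m\geq1}q^{-km^2}E(\mathfrak M_{(0,mH,m)})t^m=\Exp\Big(\frac{\sum_{m\geq1}q^{-km^2}E(M_{(0,mH,1)})t^m}{q-1}\Big).$$
\end{thm}

This is obtained by taking Hodge--Deligne polynomials in two statements. The first is the cohomological integrality theorem of \cite{DHS}, which writes the Borel--Moore homology of the stacks as the symmetric algebra on the BPS cohomology tensored with $H^*(B\mathbb C^*)$. The second is the $\chi$-independence of \cite{DHKSV}, which identifies the BPS cohomology of $(0,mH,m)$ with the cohomology of the smooth variety $M_{(0,mH,1)}$. The corresponding numerical statement is Toda's multiple cover formula, proved in \cite{MT}.

\section{The number of simple objects}

\subsection{The identity over a finite field}

In this subsection $q$ is the cardinality of a finite field $\kappa$.

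\begin{defn}
Let $\mathscr A$ be an essentially small $\kappa$-linear abelian category of finite length, with finite groups $\Hom$ and $\Ext^1$. We call $\mathscr A$ \textit{numerically $2$-Calabi--Yau} if its Grothendieck group carries an even symmetric bilinear form $(.,.)$ such that, for all objects $M$ and $T$,
\begin{equation}\label{eq:cy}
\dim\Ext^1(M,T)=\dim\Hom(M,T)+\dim\Hom(T,M)+(M,T).
\end{equation}
\end{defn}

Fix such a category. For two objects $M$ and $T$, Riedtmann's formula \cite{R} and (\ref{eq:cy}) give
\begin{equation}\label{eq:ried}
\begin{split}
\sum_{B}\frac{|\{T'\subseteq B\,:\,T'\simeq T,\ B/T'\simeq M\}|}{|\Aut B|}
&=\frac{|\Ext^1(M,T)|}{|\Hom(M,T)|\,|\Aut M|\,|\Aut T|}\\
&=\frac{q^{(M,T)}\,|\Hom(T,M)|}{|\Aut M|\,|\Aut T|}.
\end{split}
\end{equation}
Here and below, sums over objects are sums over isomorphism classes.

Let $\{T_i\}_{i\in I}$ be the simple objects. The endomorphisms of $T_i$ form a finite field, of cardinality $q_i$. The class $[B]$ of an object lies in the monoid $\mathbb N^{(I)}$, which we order componentwise, and each class contains finitely many objects. For $a\in\mathbb N^{(I)}$ we let $T_a:=\bigoplus_iT_i^{\oplus a_i}$ and
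$$\varphi(a):=\prod_{i}\prod_{j=1}^{a_i}\frac1{1-q_i^j}.$$
In the ring of all formal sums $\sum_ar_aX^a$ with $r_a\in\mathbb Q$, we define
$$Z_{\mathscr A}:=\sum_B\frac{q^{-(B,B)/2}}{|\Aut B|}X^{[B]},\qquad
Y_{\mathscr A}:=\sum_{a_1\geq a_2\geq\cdots}\ \prod_{j\geq1}q^{-(a_j,a_j)/2}\varphi(a_j-a_{j+1})X^{a_j}.$$
The second sum is over the weakly decreasing sequences of elements of $\mathbb N^{(I)}$ which are eventually zero.

\begin{thm}\label{thm:count}
If $\mathscr A$ is numerically $2$-Calabi--Yau, then $Y_{\mathscr A}\,Z_{\mathscr A}=1$.
\end{thm}

\proof For $a,d\in\mathbb N^{(I)}$ let
$$n(d,a):=\sum_{[B]=d}\frac{|\{T'\subseteq B\,:\,T'\simeq T_a\}|}{|\Aut B|},\qquad \nu(a):=\prod_i(-1)^{a_i}q_i^{a_i(a_i-1)/2},$$
$$Z_a:=\nu(a)\sum_dq^{-(d,d)/2}\,n(d,a)X^d.$$
Thus $Z_0=Z_{\mathscr A}$.

\textit{Step 1: M\"obius inversion.} The semisimple subobjects of $B$ are the subobjects of its socle. They form a product of lattices of subspaces of finite vector spaces, and $\nu$ is the M\"obius function of this lattice. So the sum of $\nu([T'])$ over the semisimple $T'\subseteq B$ vanishes unless the socle is zero, i.e. unless $B=0$. Hence
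\begin{equation}\label{eq:mob}
\sum_aZ_a=1.
\end{equation}

\textit{Step 2: the recursion.} The image of a morphism $T_a\to M$ is isomorphic to $T_b$ for some $b\leq a$. Let $e(a,b)$ be the number of epimorphisms $T_a\to T_b$. We apply (\ref{eq:ried}) with $T=T_a$, sum over all $M$ of class $d-a$, and sort the morphisms $T_a\to M$ by their image. This gives
$$n(d,a)=q^{(d-a,a)}\sum_{b\leq a}\frac{e(a,b)}{|\Aut T_a|}\,n(d-a,b).$$
Put $c:=a-b$ and $\gamma:=\prod_iq_i^{b_ic_i}$. The group $\Aut T_a=\prod_iGL_{a_i}(\mathbb F_{q_i})$ acts transitively on the epimorphisms onto $T_b$, with stabilizer of order $\gamma\,|\Aut T_c|$. Moreover $\nu(a)=\gamma\,\nu(b)\nu(c)$. Therefore
$$\nu(a)\frac{e(a,b)}{|\Aut T_a|}=\nu(b)\frac{\nu(c)}{|\Aut T_c|}=\nu(b)\varphi(c).$$
As $(d,d)-2(d-a,a)=(d-a,d-a)+(a,a)$, we obtain
\begin{equation}\label{eq:rec}
Z_a=q^{-(a,a)/2}X^a\sum_{b\leq a}\varphi(a-b)Z_b.
\end{equation}

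\textit{Step 3: iteration.} We substitute (\ref{eq:rec}) repeatedly for each $Z_b$ with $b\neq0$ on the right. Every substitution raises the order in $X$, so the process converges, and
$$Z_a=Z_0\sum_{a=a_1\geq a_2\geq\cdots}\ \prod_{j\geq1}q^{-(a_j,a_j)/2}\varphi(a_j-a_{j+1})X^{a_j}.$$
Summing over $a$ and using (\ref{eq:mob}) gives the statement.\endproof

\begin{oss}
The series $Y_{\mathscr A}$ has the shape of Hua's formula \cite{Hua} for Kac polynomials, with $q$ inverted. For nilpotent modules over a preprojective algebra, Theorem \ref{thm:count} is equivalent, through that formula, to a point count of Bozec, Schiffmann and Vasserot \cite{BSV}. M\"obius inversion over semisimple objects is the tool used in \cite{MR} for hereditary categories. What is added here is Step 2. It requires no local model of the category, and it applies to simple objects which are not absolutely simple.
\end{oss}

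We will use the theorem in the following form. Let $v$ be a homomorphism from the Grothendieck group to a lattice, preserving the forms. Suppose that the lattice has an integral linear degree which is positive on non-zero objects, and that there are finitely many simple objects in each degree. Then we can substitute $t^{v(a)}$ for $X^a$.

\begin{cor}\label{cor:count}
After this substitution we have $\mathscr H(F_{\mathscr A})\,Z_{\mathscr A}=1$, where
$$F_{\mathscr A}:=\exp\Big(\sum_{i\in I}\sum_{l\geq1}\frac{t^{lv(T_i)}}{l(1-q_i^l)}\Big).$$
\end{cor}

\proof By (\ref{eq:euler}) we have $F_{\mathscr A}=\sum_c\varphi(c)t^{v(c)}$. In $Y_{\mathscr A}$ the differences $c_j:=a_j-a_{j+1}$ vary independently, and
$$\sum_ja_j=\sum_jjc_j,\qquad\sum_j(a_j,a_j)=\sum_{i,j}\min(i,j)(c_i,c_j).$$
So $Y_{\mathscr A}$ becomes $\mathscr H(F_{\mathscr A})$.\endproof

\subsection{From the stack to the stable locus}

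From now on $q=xy$, except inside point counts, where it is the cardinality of the field.

\begin{thm}\label{thm:stack}
For every polarization $H$ and every reduced Hilbert polynomial $p$ of positive degree we have
$$\mathscr H\left(\Exp\Big(\frac{\sum_vE(M_v^s)t^v}{1-q}\Big)\right)\cdot Z_p=1,$$
where $v$ runs over the Mukai vectors with reduced Hilbert polynomial $p$.
\end{thm}

\proof It is enough to prove the identity up to a fixed degree, so that only finitely many Hilbert polynomials occur.

\textit{Step 1: spreading out.} Choose a finitely generated ring $A\subseteq\mathbb C$ over which $S$ has a smooth projective model with trivial relative canonical bundle. We require that $H$ extends to a relatively ample line bundle, and that a set of generators of $NS(S)$ extends to line bundles. By \cite{L}, the semistable sheaves on the geometric fibers with the given Hilbert polynomials form a bounded family. They are parameterized by open subschemes of relative Quot schemes, and the stable ones have quasi-projective relative moduli spaces.

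After localizing $A$, every connected component of these parameter schemes has a complex point. Let $\xi\in NS(S)$ be the first Chern class of the corresponding sheaf. The numbers $(c_1-\xi)\cdot H$ and $(c_1-\xi)^2$ are constant on the component, hence zero. By the Hodge index theorem, $c_1$ is numerically equivalent to $\xi$ at each of its points. So, in the degrees considered, every semistable sheaf on a fiber has a Mukai vector coming from $S$. We get models over $A$ of the $M_v^s$ and of the stacks $\mathfrak M_v=[R_v/GL_{N(v)}]$.

\textit{Step 2: the category.} Fix a morphism from $A$ to a finite field $\kappa$. Let $\mathscr A$ be the category of semistable sheaves on $S_\kappa$ with reduced Hilbert polynomial $p$, together with $0$. It is abelian, of finite length, and closed under extensions of sheaves. Riemann--Roch and Serre duality give (\ref{eq:cy}) for the Mukai pairing. The coefficient of $t^v$ in $Z_{\mathscr A}$ is $q^{-v^2/2}|R_v(\kappa)|/|GL_{N(v)}(\kappa)|$.

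\textit{Step 3: its simple objects.} Let $T$ be simple in $\mathscr A$. The socle of $T_{\bar\kappa}$ is Galois invariant, so $T_{\bar\kappa}$ is polystable, and the Galois group permutes its isotypic components transitively. The ring of endomorphisms of $T$ is a finite field, so each stable summand has multiplicity one. Thus $T$ determines a closed point of some $M_u^s$. If this point has degree $e$, then $v(T)=eu$ and the field of endomorphisms of $T$ is $\kappa_e$.

Two simple objects giving the same closed point have a non-zero morphism between them, so they are isomorphic. Every closed point occurs: define a corresponding stable sheaf over a finite extension of $\kappa$, push it forward to $S_\kappa$, and take a simple subobject. Hence
$$\log F_{\mathscr A}=\sum_u\ \sum_{z\in M^s_{u,\kappa}\ \mathrm{closed}}\ \sum_{l\geq1}\frac{t^{l\deg(z)u}}{l(1-q^{l\deg z})}=\sum_u\sum_{d\geq1}\frac{|M_u^s(\kappa_d)|\,t^{du}}{d(1-q^d)}.$$

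After clearing denominators, each coefficient of the identity of Corollary \ref{cor:count} is a polynomial relation among $|\kappa|$, the $|R_v(\kappa)|$ and the $|M_u^s(\kappa_d)|$, and the polynomial does not depend on $\kappa$. Lemma \ref{lem:katz} turns it into the corresponding coefficient of the statement.\endproof

\section{Hodge--Deligne polynomials of $M_v(S,H)$ and $N_v$}

\subsection{The proof of Theorem \ref{thm:generic}}

By Proposition \ref{prop:def} we may suppose that $NS(S)=\mathbb Z\cdot H$, $H^2=2k$ and $w=(0,H,1)$. The Mukai vectors with the same reduced Hilbert polynomial $p$ as $w$ are its positive multiples. The vector $(0,mH,1)$ is primitive and has the same square as $mw$, so $E(M_{(0,mH,1)})=h_{mw}$.

Theorem \ref{thm:chi} then says that the right hand side of (\ref{eq:main}) is $Z_p^{-1}$. By Theorem \ref{thm:stack}, the polynomials $E(M^s_{mw})$ solve (\ref{eq:main}). The statement on $M_{mw}$ follows from (\ref{eq:poly}).\qed

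\begin{esem}\label{esem:two}
Write $h_m:=h_{mw}$, and let $h^{\pm}:=(h_1^2\pm\psi_2h_1)/2$. Let $f_m$ be the coefficient of $t^m$ in $\Exp(\sum_js_jt^j/(1-q))$. The first coefficient of (\ref{eq:main}) gives $s_1=h_1$. We then have $f_2=s_2/(1-q)+g$, where $g:=(h^++qh^-)/((1-q)(1-q^2))$. The second coefficient reads
$$q^{-4k}f_2+q^{-2k}f_1=q^{-4k}\frac{h_2}{1-q}+q^{-2k}g.$$
Since $E(M_{2w})=s_2+h^+$, we find
$$E(M_{2w})=h_2-q^{2k}h_1-h^+\sum_{j=1}^{k-1}q^{2j}-h^-\sum_{j=1}^{k}q^{2j-1}.$$

Suppose that $S$ is K3 and $k=1$, which is the case studied in \cite{PR1}. The singular locus is $\Sym^2M_w$. The fiber of the symplectic resolution $\widetilde M_{2w}\to M_{2w}$ is a smooth three-dimensional quadric over the diagonal, and $\mathbb P^1$ over the other singular points (see \cite{LS}). Adding $q(h^+-h_1)+(q+q^2+q^3)h_1$ we get
$$E(\widetilde M_{2w})=E(S^{[5]})+q\,\psi_2E(S^{[2]})+q^3E(S^{[2]}).$$
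The even Betti numbers up to the middle one are then $1$, $24$, $300$, $2899$, $22150$, $126156$, in agreement with \cite{dCRS}.
\end{esem}

\subsection{The proof of Corollary \ref{cor:euler}}

We set $x=y=e^{-\varepsilon/2}$, so that $q=e^{-\varepsilon}$, and we expand all coefficients as Laurent series in $\varepsilon$. Let $F(t)=\sum f_mt^m$ be as in Example \ref{esem:two}. The series $\varepsilon\log F$ has no pole at $\varepsilon=0$. Its value there is
$$W(t):=\sum_{m,d\geq1}c_m\frac{t^{md}}{d^2},\qquad\text{and}\qquad tW'(t)=\log U(t).$$
In the same way, $\varepsilon$ times the logarithm of the right hand side of (\ref{eq:main}) has the value $\sum_{m,d}e_mt^{md}/d^2$ at $\varepsilon=0$.

To treat the left hand side, introduce a parameter $\tau$ and variables $u_i$ of degree $i$. Put $C_{ij}:=k\min(i,j)$, $D_i:=u_i\partial/\partial u_i$ and
$$\Phi:=\varepsilon\log\sum_{m_1,m_2,\dots}\exp\Big(\tau\varepsilon\sum_{i,j}C_{ij}m_im_j\Big)\prod_if_{m_i}u_i^{m_i}.$$
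For $\tau=0$ this is $\sum_i\varepsilon\log F(u_i)$. For $\tau=1$ and $u_i=t^i$ it is $\varepsilon\log\mathscr H(F)$. Differentiation gives
$$\partial_\tau\Phi=\sum_{i,j}C_{ij}\big(D_i\Phi\,D_j\Phi+\varepsilon D_iD_j\Phi\big).$$
Hence the coefficient $\phi$ of a monomial satisfies $\partial_\tau\phi=\varepsilon\lambda\phi+\eta$, where $\lambda$ is an integer and $\eta$ is a quadratic expression in coefficients of lower degree. By induction, all the coefficients lie in $\mathbb Q[\tau][[\varepsilon]]$.

Let $P_i$ be the value of $D_i\Phi$ at $\varepsilon=0$. Using $D_lP_i=D_iP_l$ we get
$$\partial_\tau P_l=2\sum_{i,j}C_{ij}P_j\,D_iP_l,\qquad P_l|_{\tau=0}=\log U(u_l).$$
The series $z_i$ of the statement exist and are unique by induction on the order in $t$. Consider the path
$$u_i(\tau):=z_i\exp\Big(-2\tau\sum_jC_{ij}\log U(z_j)\Big),$$
which goes from $z_i$ at $\tau=0$ to $t^i$ at $\tau=1$. The series $G_l:=P_l(\tau,u(\tau))-\log U(z_l)$ vanish at $\tau=0$ and satisfy
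$$\partial_\tau G_l=2\sum_{i,j}C_{ij}G_j\,(D_iP_l)(\tau,u(\tau)).$$
The last factor is divisible by $t$, so induction on the order in $t$ gives $G_l=0$.

It follows that the value at $\varepsilon=0$ of $t\frac{d}{dt}\big(\varepsilon\log\mathscr H(F)\big)$ is $\sum_ii\log U(z_i)$. By (\ref{eq:main}) this equals $-\sum_mme_m\log(1-t^m)$, which is the first formula. The second is (\ref{eq:poly}) at $x=y=1$.\qed

\begin{esem}
The first three coefficients give
$$c_1=e_1,\qquad c_2=e_2-ke_1^2-e_1,\qquad c_3=e_3-4ke_1e_2+2k^2e_1^3+ke_1^2-e_1.$$
For a K3 surface we obtain the following values. The last two rows are the locally factorial singular moduli spaces of \cite{KLS} of smallest dimension.
$$\begin{array}{c|c|r|r}
(m,w^2)&\dim M_{mw}&\chi(M_{mw}^s)&\chi(M_{mw})\\ \hline
(2,2)&10&70956&123606\\
(2,4)&18&122700800&127822400\\
(3,2)&20&478950624&507661668
\end{array}$$
\end{esem}

\subsection{The proof of Theorem \ref{thm:all}}

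By Theorem \ref{thm:stack} and (\ref{eq:poly}), it is enough to prove the following.

\begin{prop}\label{prop:Z}
Let $H$ be any polarization, and let $p$ be a reduced Hilbert polynomial of degree two. Then
$$Z_p=\Exp\Big(\frac{\sum_vq^{-v^2/2}h_vt^v}{q-1}\Big),$$
where $v$ runs over the Mukai vectors with reduced Hilbert polynomial $p$.
\end{prop}

\proof We compare the coefficients of $t^v$ in the logarithms of the two sides. Write $v=mw$ with $w$ primitive. On the right, this coefficient involves only the vectors $v/d$, and does not depend on $H$. On the left it does not depend on $H$ by Theorem \ref{thm:joyce}. We may then suppose that $H$ is $jw$-generic for all $j\leq m$.

If $v$ is a sum of Mukai vectors of semistable sheaves with the same reduced Hilbert polynomial, then by genericity these vectors lie in $\mathbb Nw$. So we can restrict both sides to the multiples of $w$, write $t$ for $t^w$, and work modulo $t^{m+1}$. We use the facts recalled in section 2.2.

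\textit{Case 1: $w^2>0$.} The formula follows from Theorems \ref{thm:generic} and \ref{thm:stack}.

\textit{Case 2: $w^2=0$.} The pairings in (\ref{eq:H}) vanish, so $\mathscr H(F)=\prod_{i\geq1}F(t^i)$. Theorem \ref{thm:stack} gives $Z_p^{-1}=\Exp(E(S)\sum_{i\geq1}t^i/(1-q))$. This is the formula, since $h_{iw}=E(S)$ for every $i$.

\textit{Case 3: $S$ is K3 and $w^2=-2$.} By (\ref{eq:euler}) with $q$ inverted, we have
$$Z_p=\sum_{j\geq0}\frac{q^{j^2}t^j}{E(GL_j)}=\Exp\Big(\frac{qt}{q-1}\Big).$$
This is the formula, since $h_w=1$ and $h_{jw}=0$ for $j\geq2$.

In the other cases both sides are $1$.\endproof

\subsection{The proof of Theorem \ref{thm:inst}}

Let $\mu=c_1\cdot H/\rk$ be the fixed slope. We apply Theorem \ref{thm:count} to a category whose simple objects are the $\mu$-stable bundles and the shifted points. This description of the simple objects is due to Huybrechts \cite{Huy}. We include the argument because we need it over finite fields.

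\paragraph{The grading.} Suppose that $v$ has rank $r>0$ and slope $\mu$, and that $v^2\geq-2$. The Hodge index theorem shows that its holomorphic Euler characteristic satisfies $\chi(v)\leq(\mu^2/(2H^2)+2)r$. Choose an integer $C\geq\mu^2/(2H^2)+3$ and let $\delta(v):=C\rk(v)-\chi(v)$. Then $\delta(\varpi)=1$ and $\delta(v)\geq\rk(v)$ for $v$ as above. The same inequality holds for every $\mu$-semistable sheaf of slope $\mu$, as one sees from its geometric $\mu$-stable factors.

We grade all series by $\delta$ and work up to a fixed degree. Only finitely many Hilbert polynomials of $\mu$-semistable sheaves occur, and these sheaves are bounded by \cite{L}. So we can spread out as in the proof of Theorem \ref{thm:stack}, and we fix a finite field $\kappa$ as we did there.

\paragraph{The category.} Let $\mathscr A\subseteq D^b(S_\kappa)$ be the full subcategory of complexes $B$ with cohomology in degrees $0$ and $1$ such that $\mathcal H^0(B)$ is zero or torsion free $\mu$-semistable of slope $\mu$, and $\mathcal H^1(B)$ has finite length.

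\begin{lem}
The category $\mathscr A$ is numerically $2$-Calabi--Yau. Its simple objects are the $\mathscr O_z[-1]$, for $z$ a closed point of $S_\kappa$, and the locally free sheaves of slope $\mu$ which are $\mu$-stable over $\kappa$.
\end{lem}

\proof Tilt the category of coherent sheaves at the torsion pair whose free part consists of the torsion free sheaves with maximal slope at most $\mu$, and place the new heart in degrees $0$ and $1$. The additive function $\mu\rk-c_1\cdot H$ is non-negative on this heart, and it vanishes exactly on $\mathscr A$. So $\mathscr A$ is a Serre subcategory. It has finite length because $\delta$ is a positive integer on non-zero objects.

The groups $\Ext^1$ of $\mathscr A$ are those of the derived category. The negative $\Ext$ groups between its objects vanish, and so do those of degree greater than two, by Serre duality. Riemann--Roch then gives (\ref{eq:cy}).

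Let $B$ be simple. As $\mathcal H^0(B)$ is a subobject of $B$, either $B=Q[-1]$ with $Q$ of finite length, or $B$ is a sheaf. The subobjects of $Q[-1]$ have rank zero, so $Q[-1]$ is simple exactly when $Q=\mathscr O_z$. If $B$ is a sheaf, we have the exact sequence in $\mathscr A$
$$0\longrightarrow(B^{\vee\vee}/B)[-1]\longrightarrow B\longrightarrow B^{\vee\vee}\longrightarrow0,$$
so $B$ is locally free. A saturated subsheaf of slope $\mu$ is a subobject, so $B$ is $\mu$-stable.

Conversely, let $B$ be a $\mu$-stable bundle, with a subobject $B'$ and quotient $B''$. Then $B''$ is a torsion free sheaf, and
$$0\longrightarrow\mathcal H^0(B')\longrightarrow B\longrightarrow B''\longrightarrow\mathcal H^1(B')\longrightarrow0$$
is exact. By stability, $\mathcal H^0(B')$ is $B$ or $0$. In the first case $B''$ has finite length, so $B''=0$. In the second case $B$ has finite colength in $B''$, so $B=B''$ because $B$ is reflexive, and $B'=0$.\endproof

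\paragraph{Conclusion of the proof of Theorem \ref{thm:inst}.} As in Step 3 of the proof of Theorem \ref{thm:stack}, the simple objects of $\mathscr A$ correspond to the closed points of $S_\kappa$ and of the $N_{v,\kappa}$. So $F_{\mathscr A}$ is the point-counting version of
$$F:=\Exp\Big(\frac{E(S)t^\varpi+\sum_vE(N_v)t^v}{1-q}\Big).$$

Every $B\in\mathscr A$ has a canonical filtration. Its factors are first the Gieseker Harder--Narasimhan factors of $\mathcal H^0(B)$, and then $\mathcal H^1(B)[-1]$. There are no non-zero morphisms from an earlier factor to a later one. When $\Hom(T,M)=0$, the power $q^{(M,T)}$ in (\ref{eq:ried}) converts the weight $q^{-(B,B)/2}$ into the product of the weights of $T$ and $M$. Hence $Z_{\mathscr A}$ is the product of the point-counting versions of the $Z_p$, for all $p$ of slope $\mu$, and of the series of the subcategory of objects $Q[-1]$.

On this subcategory the form vanishes. By Corollary \ref{cor:count}, the inverse of its series is the point-counting version of $\Exp(E(S)\sum_{n\geq1}t^{n\varpi}/(1-q))$. Corollary \ref{cor:count} for $\mathscr A$ and Lemma \ref{lem:katz} now give
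$$\mathscr H(F)\prod_pZ_p=\Exp\Big(\frac{E(S)\sum_{n\geq1}t^{n\varpi}}{1-q}\Big).$$
Since $h_{n\varpi}=E(S)$, the statement follows from Proposition \ref{prop:Z}.\qed

\begin{esem}
Let $S$ be K3 with $NS(S)=\mathbb Z\cdot H$, let $\mu=0$, and write $u:=t^\varpi$. The only line bundle of slope zero is $\mathscr O_S$, and $(v(\mathscr O_S),\varpi)=1$. Dividing the rank one part of (\ref{eq:main}) by its rank zero part gives
$$\Exp\Big(q^{-1}E(S)\sum_{j\geq1}u^j\Big)=\sum_{n\geq0}q^{-n}E(S^{[n]})u^n,$$
which is the formula of \cite{GS}. Theorem \ref{thm:inst} extends it to all ranks.
\end{esem}

\begin{oss}\label{oss:without}
Theorem \ref{thm:chi} was used only to identify the polynomials $h_v$. Define rational functions $b_v$ by
$$Z_p=\Exp\Big(\frac{\sum_vq^{-v^2/2}b_vt^v}{q-1}\Big).$$
In positive rank they do not depend on $H$, by Theorem \ref{thm:joyce}. For $v=mw$ with $w^2>0$ and a generic polarization they depend only on $m$, on $w^2$ and on the type of $S$, by Theorem \ref{thm:stack} and Proposition \ref{prop:def}. With $b_v$ in place of $h_v$, the arguments above prove Theorems \ref{thm:generic}, \ref{thm:all} and \ref{thm:inst} without Theorem \ref{thm:chi}.
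\end{oss}

\section{Appendix}

Higgs bundles on a curve are sheaves on a non-compact symplectic surface, and the method applies to them as well. Let $C$ be a smooth projective complex curve of genus $g\geq2$. Let $M_{Dol}(r,d)$ be the moduli space of semistable Higgs bundles of rank $r$ and degree $d$, with Higgs field twisted by $K_C$, and let $M^s_{Dol}(r,d)$ be its stable locus. The polynomials of the smooth spaces $M_{Dol}(r,1)$ are given explicitly in \cite{Me}.

\begin{prop}
Let $r>0$ and $d$ be coprime, and put $k:=(g-1)r^2$. Consider (\ref{eq:main}) on the positive multiples of a symbol $w$ with $w^2=2k$, and with $h_{mw}:=E(M_{Dol}(mr,1))$. Its solution is $s_{mw}=E(M^s_{Dol}(mr,md))$, and
$$1+\sum_{m\geq1}E(M_{Dol}(mr,md))t^m=\Exp\Big(\sum_{m\geq1}s_{mw}t^m\Big).$$
\end{prop}

\proof We work up to a fixed rank, and spread out $C$ and the moduli spaces over a finitely generated ring. For a finite field $\kappa$ over this ring, let $\mathscr A$ be the category of semistable Higgs bundles of slope $d/r$ on $C_\kappa$.

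Its extension groups are the hypercohomology groups of the complexes
$$\mathscr Hom(M,T)\longrightarrow\mathscr Hom(M,T)\otimes K_C$$
(see \cite{GK}). Riemann--Roch and Serre duality give (\ref{eq:cy}) with $(M,T)=(2g-2)\rk(M)\rk(T)$. The simple objects are the closed points of the stable loci, as in the proof of Theorem \ref{thm:stack}.

Mozgovoy and Schiffmann \cite{MS} write $Z_{\mathscr A}=\Exp(\sum_m\Omega_{mr,md}\,t^m/(q-1))$, where $\psi_n$ acts by passing to $\kappa_n$. For coprime rank $R$ and degree $D$ the invariant $\Omega_{R,D}$ is $q^{(1-g)R^2}|M_{Dol}(R,D)(\kappa)|$. Mellit \cite{Me} proves that $\Omega_{R,D}$ is independent of $D$, for all $D$. So $Z_{\mathscr A}^{-1}$ is the point-counting version of the right hand side of (\ref{eq:main}). The first statement follows from Corollary \ref{cor:count} and Lemma \ref{lem:katz}, and the second is proved as (\ref{eq:poly}).\endproof

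\end{document}
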